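\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\KK{\mathbf{K}}
\def\SG{\mathfrak{S}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{quest}[prop]{Question}

\title[Flat bundles on configuration spaces]{Character congruences
stably classify flat bundles on Euclidean configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\noindent {\bf Abstract.} We determine, for all $n$ and $d$, when two
representations of the symmetric group define stably isomorphic complex
vector bundles over the space of $n$ unordered points in $\R^d$. For $d=3$
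the invariants are dimensions of eigenspaces modulo explicit prime powers,
and they classify up to isomorphism all flat bundles with nonabelian
monodromy. The main step identifies the $p$-adic K-classes of flat bundles
with the functions on a subgroup scheme of the Witt vectors.
\bigskip

\noindent {\bf Keywords.} Configuration spaces, flat bundles, symmetric
groups, K-theory, Witt vectors.
\bigskip

\noindent {\bf MSC 2020.} 55R80, 55R50, 19L64, 20C30, 13F35.

\section{Introduction}

Let $X_n(d)$ be the space of $n$-tuples of distinct points of $\R^d$, and
$Y_n(d)=X_n(d)/\SG_n$ its quotient by the symmetric group. A
finite-dimensional complex representation $U$ of $\SG_n$ defines a vector
bundle $\xi(U)=(X_n(d)\times U)/\SG_n$ over $Y_n(d)$. When $d\geq 3$ we have
$\pi_1Y_n(d)=\SG_n$, so every flat complex bundle has this form. The sections
of $\xi(U)$ are the wave functions of $n$ identical particles with statistics
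$U$, bosons and fermions corresponding to the trivial and sign
representations. The topological side of the classification of statistics
(see \cite{MS}) is the following problem.

\begin{quest} \label{question}
When are $\xi(U)$ and $\xi(U')$ isomorphic as topological vector bundles?
\end{quest}

For $d=2$ the rank is the only invariant: Marin \cite{MARIN} proved that all
the $\xi(U)$ are trivial. For $d\geq3$ we know of answers only for special
$n$ or special $U$. Bloore, Bratley and Selig \cite{BBS} classified the
special unitary bundles over $Y_3(3)$. The order of the real permutation
bundle is studied by Cohen, Cohen, Kuhn and Neisendorfer \cite{CCKN}. The
K-groups of iterated loop spaces of spheres, which contain those of $Y_n(d)$
as summands, are accessible by work of Langsetmo \cite{LANG}; see also
Bousfield \cite{BOUS}. Brantner, Hahn and Knudsen \cite{BHK} give the
$p$-adic K-groups of $Y_p(d)$ in closed form for $p$ an odd prime, and list
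the classification of vector bundles among their directions for future work.
To answer question \ref{question} one has to locate the classes of the
$\xi(U)$ inside these groups. We do this for all $n$ and $d$.

Call two bundles \emph{stably isomorphic} if they have the same class in
$K^0$. A \emph{$p$-adic virtual character} is a $\Z_p$-linear combination of
characters. If $c$ is a cycle of $g\in\SG_n$, of length $|c|$, we write
$g\setminus c$ for the permutation induced by $g$ on the other $n-|c|$
letters.

\begin{theo} \label{theomain}
Let $d\geq2$ and $k=\lfloor (d-1)/2\rfloor$. Let $U,U'$ be representations of
$\SG_n$, and $\chi$ the difference of their characters. Then $\xi(U)$ and
$\xi(U')$ are stably isomorphic over $Y_n(d)$ if and only if, for every prime
$p$, there are $p$-adic virtual characters $\psi_j$ of $\SG_j$, $0\leq j<n$,
such that
$$
\chi(g)=p^{k+1}\sum_{c}\psi_{n-|c|}(g\setminus c)
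\qquad\mbox{whenever } g^{p^k}=1,
$$
where $c$ runs over the cycles of $g$ of length at least $2$. If
$\dim U\geq (d-1)(n-1)/2$, this condition is equivalent to
$\xi(U)\simeq\xi(U')$.
\end{theo}

For $g=1$ the condition reads $\dim U=\dim U'$. This is all it says when
$d=2$, in agreement with \cite{MARIN}.

\medskip

The proof treats one prime at a time and all values of $n$ together. Step (1)
assembles the $p$-adic K-theory spectra of the $Y_n(d)$ into a graded
commutative ring spectrum, and shows that for odd $d$ it has one generator
and one relation. The model for this ring spectrum comes from Kuhn
\cite{KUHN}, and the presentation rests on a computation of McClure
\cite{BMMS}. It is a graded counterpart of the Mahowald--Thompson resolution
of an odd sphere \cite{MT}, which also underlies \cite{LANG}.

Step (2) shows that this relation has only its algebraic consequences on
characters. In general these consequences do not form a regular sequence, so
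there is a spectral sequence to control. We prove that it degenerates. As a
result, the classes of flat bundles span the coordinate ring of the kernel of
$p^kF$ on the Witt vectors, $F$ being the Frobenius map (theorem
\ref{theoker}).

Step (3) is a computation with Witt vectors, which converts the equations of
this kernel into the congruences of theorem \ref{theomain}.

\medskip

In three-space the answer becomes a list of numerical invariants. For a prime
$p$ and $0\leq m\leq n/p$, choose $m$ disjoint $p$-cycles in $\SG_n$. Let
$e_{p,m}(U)$ be the dimension of the subspace of $U$ on which each of them
acts by $\exp(2\pi i/p)$. We write $v_p$ for the $p$-adic valuation.

\begin{theo} \label{theo3}
Let $U,U'$ be representations of $\SG_n$ of the same dimension.
\begin{enumerate}
\item For $d=3$ or $4$, the bundles $\xi(U)$ and $\xi(U')$ are stably
isomorphic if and only if
$$
e_{p,m}(U)\equiv e_{p,m}(U') \pmod{p^{1+v_p(m)}}
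$$
for all primes $p$ and all $1\leq m\leq n/p$.
\item If $d=3$ and $U$ is not a sum of one-dimensional representations, these
congruences are equivalent to $\xi(U)\simeq\xi(U')$.
\item The group $K^0(Y_n(3))\simeq\Z\oplus\Z/2\oplus\Z/3\oplus\dots\oplus\Z/n$
is generated by the flat bundles $\xi(\Lambda^j\C^n)$, $0\leq j\leq n/2$, and
$K^1(Y_n(3))=0$.
\end{enumerate}
\end{theo}

Below the range of ranks given in theorem \ref{theomain}, and outside case
(2) above, our classification is only up to stable isomorphism.

We also obtain the orders of flat bundles. The \emph{stable order} of a
bundle is the order of its class in reduced K-theory.

\begin{cor} \label{cororder}
Let $d\geq3$, $n\geq2$ and $k=\lfloor (d-1)/2\rfloor$.
\begin{enumerate}
\item The least common multiple of the stable orders of the flat bundles over
$Y_n(d)$ is $\prod_{p\leq n}p^{\,k-1+\lfloor\log_pn\rfloor}$.
\item The fermionic line bundle $\xi(\mathrm{sgn})$ has stable order
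$2^{\,k-1+\lfloor\log_2n\rfloor}$.
\item Any family of fewer than $k+\lfloor\log_2n\rfloor$ continuous
antisymmetric functions $X_n(d)\to\C$ has a common zero.
\end{enumerate}
\end{cor}

In the plane, the Vandermonde determinant is an antisymmetric function without
zeros. By (3), no family of size independent of $n$ can replace it in higher
dimensions.

\section{Topological preliminaries}

We fix a prime $p$. We write $\KK$ for the $p$-completed complex K-theory
spectrum, with its $E_\infty$ structure, and $R(G)$ for the complex
representation ring of a finite group $G$. The following facts are classical.

\begin{prop} \label{propbase}
\leavevmode
\begin{enumerate}
\item The space $Y_n(d)$ has the homotopy type of a finite complex of dimension
$(d-1)(n-1)$. Over a complex of dimension $N$, stably isomorphic complex
bundles of rank at least $N/2$ are isomorphic.
\item The reduced cohomology of $Y_p(2k+1)$ with coefficients in $\Z_p$ is
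$\Z/p$ in degrees $2j(p-1)$ for $1\leq j\leq k$, and is zero otherwise.
\item We have $\KK^1(BG)=0$, and $\KK^0(BG)$ is the quotient of
$\Z_p\otimes R(G)$ obtained by restricting characters to the elements of
$p$-power order.
\item The norm map $(\KK_{hG})^\wedge_p\to\KK^{hG}=\KK^{BG}$ is an
equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) see \cite{BZ} and \cite[ch.~9]{HUSE}. For (2) see \cite[III.5]{CLM};
when $p=2$ the space is equivalent to $\R P^{2k}$. Statement (3) is Atiyah's
theorem \cite{ATIYAH}, and (4) is the height one case of \cite{HS}.
\end{proof}

Let $A=\bigoplus_{n\geq0}A_n$, where $A_n=\KK^0(B\SG_n)$, with the product
given by induction of characters. We call $n$ the \emph{weight}. Let
$w_i\in A_{p^i}$ be the virtual character equal to $p^i$ on the $p^i$-cycles
and to $0$ elsewhere. For $\psi\in A_{n-p^i}$ the induction formula gives
\begin{equation} \label{eqind}
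(w_i\psi)(g)=p^i\sum_{|c|=p^i}\psi(g\setminus c).
\end{equation}
Under the characteristic map, $w_i$ is the power sum of degree $p^i$. By
proposition \ref{propbase} (3), $A$ is the image in $\Q_p[w_0,w_1,\dots]$ of
the ring of symmetric functions over $\Z_p$, the other power sums being sent
to $0$. Define $x_i$, of weight $p^i$, by
$$
w_i=x_0^{p^i}+px_1^{p^{i-1}}+\dots+p^ix_i .
$$
The generating series of the complete symmetric functions becomes
$\exp(\sum_i w_it^{p^i}/p^i)=\prod_iE(x_it^{p^i})$, where
$E(t)=1+t+\cdots\in\Z_p[[t]]$ is the Artin--Hasse exponential. Hence
$$
A=\Z_p[x_0,x_1,\dots].
$$
This is the Hopf algebra of functions on the group $W$ of $p$-typical Witt
vectors, with universal vector $x=(x_0,x_1,\dots)$ and primitive ghost
components $w_i$. We denote by $F$ and $V$ the Frobenius and Verschiebung maps
of $W$, and refer to \cite[\S17]{HAZ} for their properties. For $k\geq0$, let
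$$
J_k\subset A \mbox{ be the ideal generated by the coordinates of } p^kFx .
$$

We shall work with $p$-complete $\KK$-modules graded by a nonnegative weight.
Tensor products and colimits are derived and $p$-completed, and commutative
means $E_\infty$. We write $\KK\{m\}$ for $\KK$ placed in weight $m$, and
$\PP(M)=\bigoplus_n(M^{\otimes n})_{h\SG_n}$ for the free commutative algebra
on $M$. The next statement is McClure's computation of free algebras
\cite[ch.~IX]{BMMS}; see \cite[\S6]{BF} for its formulation with $p$-adic
coefficients. It holds at every prime.

\begin{prop} \label{propfree}
\leavevmode
\begin{enumerate}
\item The norm maps identify $\pi_*\PP(\KK\{1\})$ with the ring
$A\otimes\pi_*\KK$. For $a\in R(\SG_m)$, the morphism
$\PP(\KK\{m\})\to\PP(\KK\{1\})$ which classifies $a$ induces on $\pi_0$ the
plethysm $f\mapsto f[a]$.
\item If $b$ is odd, $\pi_*\PP(\Sigma^b\KK\{1\})$ is the exterior algebra over
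$\pi_*\KK$ on the classes $z_i=\theta^iz_0$, $i\geq0$, of weight $p^i$. Here
$z_0$ is the generator and $\theta$ is a natural operation on the odd homotopy
groups of commutative algebras.
\end{enumerate}
\end{prop}

In (1), the description by characters comes from two standard facts. The norm
maps turn maps induced by inclusions of groups into transfers, and the
extended powers of $\KK$ realize the tensor powers of vector bundles
\cite[ch.~VIII]{BMMS}.

\section{The K-theory of configuration spaces}

The construction $U\mapsto\xi(U)$ induces a linear map
$$
\Phi_d:A\longrightarrow\bigoplus_{n\geq0}\KK^0(Y_n(d)),
$$
which is the pullback along the classifying maps $Y_n(d)\to B\SG_n$. This
section is devoted to the following result.

\begin{theo} \label{theoker}
If $d=2k+1$ or $d=2k+2$, with $k\geq0$, then $\Ker\Phi_d=J_k$. Moreover
$\Phi_3$ is onto and $\KK^1(Y_n(3))=0$ for all $n$.
\end{theo}

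\subsection{A commutative model}

Let $\mathcal{C}$ be the $\infty$-category of graded commutative algebras
whose weight $0$ part is $\KK$. It has zero object $\KK$, and its coproduct is
the tensor product. It is therefore tensored over pointed spaces, by a functor
$(Z,R)\mapsto Z\odot R$ which preserves colimits in each variable. For $M$ in
positive weights we have $Z\odot\PP(M)=\PP(Z\wedge M)$.

For $M$ of weight $1$, let $T(M)=\KK\oplus M$ be the quotient of $\PP(M)$ by
its part of weight at least $2$. We put
$$
R(d)=S^d\odot T(\Sigma^{-d}\KK\{1\}).
$$
The quotient map induces a morphism $\PP(\KK\{1\})\to R(d)$ in $\mathcal{C}$.
The following description is a form of the model studied in \cite{KUHN}.

\begin{lemma} \label{lemmodel}
The weight $n$ part of $R(d)$ is equivalent to $\KK^{Y_n(d)}$, in such a way
that $\PP(\KK\{1\})\to R(d)$ induces $\Phi_d$ on $\pi_0$.
\end{lemma}

\begin{proof}
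We may assume $n\geq1$. Let $M$ have weight $1$. For a finite pointed set $Z$,
let $G(Z)\to G'(Z)$ be the weight $n$ part of $Z\odot\PP(M)\to Z\odot T(M)$.
Then $G(Z)=(Z^{\wedge n}\wedge M^{\otimes n})_{h\SG_n}$, and $G'(Z)$ is a sum
of copies of $M^{\otimes n}$ indexed by the $n$-element subsets of
$Z\setminus\{*\}$.

Restrict both functors to the sets with fewer than $n$ elements besides the
base point, and take left Kan extensions. For $G'$ we get $0$. For $G$ we get
$(\Delta Z\wedge M^{\otimes n})_{h\SG_n}$, where $\Delta Z\subset Z^{\wedge n}$
is the fat diagonal. Indeed the colimit may be taken over the pointed subsets
of $Z$ of that size, and those containing a given tuple have a least element
when there are any. We obtain a natural factorization of $G\to G'$ through a
map
$$
\big((Z^{\wedge n}/\Delta Z)\wedge M^{\otimes n}\big)_{h\SG_n}
\longrightarrow G'(Z),
$$
which is an equivalence by the description of $G'(Z)$. Both sides commute
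with geometric realizations, so the same holds for $Z=S^d$.

In that case $Z^{\wedge n}/\Delta Z$ is the one-point compactification of the
open subset $X_n(d)$ of $\R^{dn}$. Take $M=\Sigma^{-d}\KK\{1\}$. Atiyah
duality identifies the collapse map, smashed with $M^{\otimes n}$, with the
$\SG_n$-equivariant unit map $\KK\to\KK^{X_n(d)}$. Now pass to homotopy
orbits. The norm map is an equivalence for the source by proposition
\ref{propbase} (4), and for the target because $X_n(d)$ is equivalent to a
finite free $\SG_n$-complex. By naturality of the norm, $G(S^d)\to G'(S^d)$ is
the pullback $\KK^{B\SG_n}\to\KK^{Y_n(d)}$.
\end{proof}

\subsection{A presentation in odd dimensions}

Let $\varphi:\PP(\KK\{p\})\to\PP(\KK\{1\})$ classify $p^kw_1$.

\begin{prop} \label{proppres}
As an algebra under $\PP(\KK\{1\})$, we have
$$
R(2k+1)\simeq\PP(\KK\{1\})\otimes_{\PP(\KK\{p\})}\KK,
$$
where the tensor product is formed along $\varphi$.
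\end{prop}

\begin{proof}
Put $d=2k+1$. Consider the morphism
$\PP(\Sigma^{-d}\KK\{p\})\to\PP(\Sigma^{-d}\KK\{1\})$ which classifies $z_1$.
By proposition \ref{propfree} (2), it makes the homotopy of the target a free
module over that of the source, with basis $1,z_0$. Its cofibre in
$\mathcal{C}$ is thus $T(\Sigma^{-d}\KK\{1\})$. Applying $S^d\odot-$, we find
that $R(d)$ is the cofibre of a morphism $\PP(\KK\{p\})\to\PP(\KK\{1\})$,
which classifies some $r\in A_p$.

In weight $p$, lemma \ref{lemmodel} now gives $\KK^0(Y_p(d))=A_p/\Z_pr$.
Restriction to a point shows that $r$ has virtual dimension $0$. Such elements
of $A_p$ are the multiples of $w_1$, because the values of a character at $1$
and at a $p$-cycle are congruent modulo $p$. By proposition \ref{propbase} (2)
and the Atiyah--Hirzebruch spectral sequence, the reduced group
$\Z_pw_1/\Z_pr$ has order $p^k$. So $r$ equals $p^kw_1$ up to a unit, which we
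absorb in an automorphism of $\KK\{p\}$.
\end{proof}

Let $B=\pi_0\PP(\KK\{p\})$, a copy of $A$ with weights multiplied by $p$. By
proposition \ref{propfree} (1), $\varphi$ induces the map $B\to A$ given by
$w_i\mapsto p^kw_{i+1}$. This is the morphism of Hopf algebras which
represents $p^kF:W\to W$. In particular $A\otimes_B\Z_p=A/J_k$.

\subsection{Degeneration of the bar spectral sequence}

Let $L$ be the normalized chain complex of the bar construction
$A\otimes B^{\otimes\bullet}$. In each weight it is a bounded complex of free
$\Z_p$-modules of finite rank, and
$$
H_*(L)=\Tor^B_*(A,\Z_p),\qquad H_0(L)=A/J_k .
$$
Since $w_1,w_2,\dots$ is a regular sequence in $A[1/p]$, the groups $H_j(L)$
with $j\geq1$ are finite in each weight.

Over $\F_p$-algebras we have $p^kF=V^kF^{k+1}$, and $F$ raises the coordinates
to the $p$-th power. Modulo $p$, the coordinates of $p^kFx$ are therefore $k$
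zeros followed by the regular sequence $x_0^{p^{k+1}},x_1^{p^{k+1}},\dots$.
The Koszul resolution gives an isomorphism of algebras
\begin{equation} \label{eqmodp}
H_*(L/p)\simeq\F_p[x_0,x_1,\dots]/(x_0^{p^{k+1}},x_1^{p^{k+1}},\dots)
\otimes\Lambda(u_1,\dots,u_k),
\end{equation}
with the $u_i$ in degree $1$.

Let $(\mathcal{B}^s,\beta_s)_{s\geq1}$ be the Bockstein spectral sequence of
$L$. Thus $\mathcal{B}^1=H_*(L/p)$, and $\mathcal{B}^s$ is a quotient ring of
$H_*(L/p^s)$. We study it through its Hopf algebra structure, in the manner of
Browder \cite{BROWDER}.

\begin{lemma} \label{lembock}
Each algebra $\mathcal{B}^s$ is generated in degrees $0$ and $1$.
\end{lemma}

\begin{proof}
The bar construction is a simplicial commutative and cocommutative Hopf
algebra. By the Eilenberg--Zilber and K\"unneth theorems, each $\mathcal{B}^s$
is a differential Hopf algebra over $\F_p$. It is commutative and
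cocommutative in the graded sense, and connected for the weight. We show by
induction that $\mathcal{B}^s=H\otimes\Lambda(Q)$ as an algebra, with $H$ in
degree $0$ and $Q$ a finite-dimensional space in degree $1$. For $s=1$ this is
\eqref{eqmodp}.

Assume it for $s$. The degree $0$ part $H$ is a Hopf algebra retract of
$\mathcal{B}^s$. So $\mathcal{B}^s$ is the tensor product of $H$ and of the
Hopf kernel of the retraction. This kernel is isomorphic to $\Lambda(Q)$, and
its elements of degree $1$ are primitive. We may thus take $Q$ primitive, and
then $\beta_s(Q)$ consists of primitive elements of $H$. The complex
$(\mathcal{B}^s,\beta_s)$ is the Koszul complex of the induced map
$\Sym Q\to H$, whose image $H'$ is a Hopf subalgebra.

By the theorems of Milnor--Moore and Borel \cite{MM}, $H$ is free over $H'$,
and $H'$ is a tensor product of polynomial and truncated polynomial algebras
on one generator. In particular $H'$ is a complete intersection, so the kernel
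of $\Sym Q\to H'$ is generated by a regular sequence. It follows that
$\Tor_*^{\Sym Q}(H',\F_p)=\Lambda(Q')$, with $Q'$ finite-dimensional and in
degree $1$. By freeness,
$\mathcal{B}^{s+1}=(H\otimes_{H'}\F_p)\otimes\Lambda(Q')$.
\end{proof}

By proposition \ref{proppres}, $R(2k+1)$ is the realization of the simplicial
commutative algebra $\PP(\KK\{1\})\otimes\PP(\KK\{p\})^{\otimes\bullet}$. Its
skeleta $\Fil_j$ form a multiplicative filtration, finite in each weight. The
quotient $\Fil_j/\Fil_{j-1}$ is the $j$-fold suspension of a $\KK$-module with
homotopy $L_j\otimes\pi_*\KK$. We get a spectral sequence
\begin{equation} \label{eqss}
E^2=H_*(L)\otimes\pi_*\KK\Longrightarrow\pi_*R(2k+1).
\end{equation}

\begin{prop} \label{propdeg}
The spectral sequence \eqref{eqss} degenerates at $E^2$.
\end{prop}

\begin{proof}
Call a class of $H_j(L)$ \emph{realized} if it is represented by the image of
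an element of $\pi_j\Fil_j$. Define realized classes of $H_j(L/p^s)$ in the
same way, using $\pi_j(\Fil_j/p^s)$. By $\pi_*\KK$-linearity, it suffices to
prove that all classes of $H_*(L)$ are realized.

The classes of degree $0$ and $1$ are realized, with any of these
coefficients, by the exact sequence of the pair $(\Fil_1,\Fil_0)$. The module
$\KK/p^s$ has no odd homotopy, so it admits a unital $\KK$-bilinear product.
Products of realized classes of $H_*(L/p^s)$ are therefore realized. By lemma
\ref{lembock}, every element of $\mathcal{B}^s$ is the image of a realized
class of $H_*(L/p^s)$.

Next, the connecting map $\delta_s:H_{j+1}(L/p^s)\to H_j(L)$ preserves
realized classes. To see this, view an element of $\pi_{j+1}(\Fil_{j+1}/p^s)$
as a map $\Sigma^j\KK/p^s\to\Fil_{j+1}$. Since $\pi_j(\Fil_{j+1}/\Fil_j)=0$,
its restriction to the bottom cell lifts to some $b\in\pi_j\Fil_j$. The top
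cell then gives a chain of $L_{j+1}$ which lifts the given cycle modulo $p^s$.
The boundary of this chain is $\pm p^s$ times the image of $b$ in $L_j$, as
required.

We now show by induction on $s\geq0$ that every $a\in H_j(L)$ with $p^sa=0$ is
realized. The case $s=0$ is trivial. For $s\geq1$ write $a=\delta_s(u)$, and
$u=u'+u''$ with $u'$ realized and $u''$ mapping to zero in $\mathcal{B}^s$.
Then $\delta_s(u')$ is realized, and we claim that $p^{s-1}\delta_s(u'')=0$.
Indeed, $L$ is a direct sum of complexes $\Z_p$ and
$\Z_p\xrightarrow{p^t}\Z_p$, so we may check this on each of them. On the first
kind $\delta_s=0$. On the second kind with $t<s$, the homology is killed by
$p^{s-1}$. If $t\geq s$, the generator in the upper degree survives to
$\mathcal{B}^s$, so the corresponding component of $u''$ is divisible by $p$.
This proves the claim, and $\delta_s(u'')$ is realized by induction.

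As $H_j(L)$ is torsion for $j\geq1$, all its classes are realized.
\end{proof}

\subsection{Proof of theorem \ref{theoker}}

By proposition \ref{propdeg}, the edge map $A/J_k\to\pi_0R(2k+1)$ is
injective. By lemma \ref{lemmodel} this means that $\Ker\Phi_{2k+1}=J_k$.

The inclusions $Y_n(2k+1)\subset Y_n(2k+2)$ give $\Ker\Phi_{2k+2}\subset J_k$.
For the converse, let $D=\C^p/\C$ be the reflection representation of $\SG_p$.
As a real representation, $D^{\oplus(k+1)}$ is the quotient of
$(\R^{2k+2})^p$ by the diagonal. So $\xi(D)^{\oplus(k+1)}$ has a tautological
section without zeros over $Y_p(2k+2)$, and the alternating sum of its
exterior powers vanishes in K-theory. The character
$\sum_j(-1)^j\Lambda^jD$ is $g\mapsto\det(1-g\,|\,D)$, that is $w_1$, and its
$(k+1)$-st tensor power is $p^kw_1$. Hence $\Phi_{2k+2}(p^kw_1)=0$. The
composite of $\varphi$ with $\PP(\KK\{1\})\to R(2k+2)$ then factors through
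$\KK$, and $J_k\subset\Ker\Phi_{2k+2}$.

Finally let $k=1$. If $H_j(L)\neq0$ for some $j\geq1$, then this group has
$p$-torsion, so $H_{j+1}(L/p)\neq0$, contradicting \eqref{eqmodp}. Thus
\eqref{eqss} gives $\pi_*R(3)=A/J_1\otimes\pi_*\KK$, which proves the last
assertions. \qed

\section{Witt vectors and characters}

\subsection{A generating set for $J_k$}

The following lemma refines the familiar fact that the Frobenius of a
$\delta$-ring kills the elements of order $p$.

\begin{lemma} \label{lemwitt}
Let $a=(a_0,a_1,\dots)$ be a Witt vector over a $\Z_p$-algebra, and $k\geq1$.
Then $p^ka=0$ if and only if $p^ka_0=0$ and $p^{k-1}Fa=0$. In that case
$p^{k+i}a_i=0$ for all $i$.
\end{lemma}

\begin{proof}
Either condition implies that $p^k$ kills every ghost component
$\sum_{j\leq i}p^ja_j^{p^{i-j}}$ of $a$. So we may assume this. By induction
on $i$ we get $p^{k+i}a_i=0$. Let $[p^k]$ be the Teichm\"uller representative
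of $p^k$. The coordinates of $[p^k]a$ are the $p^{kp^i}a_i$, and
$kp^i\geq k+i$, so $[p^k]a=0$.

Consider the units $\varepsilon_i=1-p^{k(p^{i+1}-1)}$ of $\Z_p$, for $i\geq0$.
We have $\varepsilon_i\equiv\varepsilon_{i-1}$ modulo $p^i$, and the same
holds for their inverses. By Dwork's lemma they are the ghost components of a
unit $\varepsilon$ of $W(\Z_p)$. Comparing ghost components, we find
$p^k=[p^k]+V(p^{k-1}\varepsilon)$ in $W(\Z_p)$. Multiplying by $a$ gives
$$
p^ka=V(\varepsilon\,p^{k-1}Fa).
$$
The lemma follows, since $V$ is injective and $\varepsilon$ is invertible.
\end{proof}

Let $N_k\subset A$ be the ideal of the characters which vanish at every $g$
with $g^{p^k}=1$. Equivalently,
$N_k=A\cap(w_{k+1},w_{k+2},\dots)A[1/p]$.

\begin{prop} \label{propJ}
We have $J_k=N_k+(p^kw_1,\,p^{k-1}w_2,\dots,\,pw_k)$.
\end{prop}

\begin{proof}
The initial coordinate of $F^ix$ is $w_i$. We apply lemma \ref{lemwitt}
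successively to $Fx,F^2x,\dots,F^kx$. It shows that, in any quotient of $A$,
the equation $p^kFx=0$ is equivalent to
$$
p^kw_1=p^{k-1}w_2=\dots=pw_k=0,\qquad F^{k+1}x=0 .
$$
It remains to see that the coordinates of $F^{k+1}x$ generate $N_k$. This
holds after inverting $p$, because the ghost components of $F^{k+1}x$ are
$w_{k+1},w_{k+2},\dots$. These coordinates are homogeneous and reduce modulo
$p$ to the regular sequence $(x_i^{p^{k+1}})_{i\geq0}$. The quotient of $A$ by
the ideal they generate is therefore torsion-free, and this ideal is $N_k$.
\end{proof}

\subsection{Proof of theorem \ref{theomain}}

The group $K^0(Y_n(d))$ is finitely generated. So $\xi(U)-\xi(U')$ vanishes if
and only if it does in $K^0(Y_n(d))\otimes\Z_p=\KK^0(Y_n(d))$ for every $p$.
By theorem \ref{theoker}, this means that the image of $\chi$ in $A_n$ lies in
$J_k$. By proposition \ref{propJ}, it is the same to ask that
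$$
\chi\equiv\sum_{1\leq i\leq k,\ p^i\leq n}p^{k+1-i}\,w_i\,\psi_{n-p^i}
\pmod{N_k}
$$
for some $\psi_{n-p^i}\in A_{n-p^i}$. Evaluating with \eqref{eqind} at the
elements $g$ with $g^{p^k}=1$ gives the condition of the theorem. The last
assertion follows from proposition \ref{propbase} (1). \qed

\section{Numerical invariants}

Let $c_i\in\SG_n$ be a product of $i$ disjoint $p$-cycles. For $\chi\in A_n$
and $0\leq m\leq n/p$ we put
$$
e_m(\chi)=p^{-m}\sum_{i=0}^m(-1)^i\binom{m}{i}\chi(c_i).
$$
If $\chi$ is the character of $U$, the orthogonality relations for $(\Z/p)^m$
give $e_m(\chi)=e_{p,m}(U)$. In particular $e_m$ takes values in $\Z_p$.

\begin{lemma} \label{leme}
The map $e=(e_m)_{0\leq m\leq n/p}$ is a surjection from $A_n$ onto
$\Z_p^{1+\lfloor n/p\rfloor}$, with kernel $N_1\cap A_n$. It sends the
characters of the $\Lambda^j\C^n$, $0\leq j\leq n/p$, to a basis. For $k\geq1$
it maps $J_k\cap A_n$ onto $\bigoplus_mp^km\,\Z_p$.
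\end{lemma}

\begin{proof}
The $e_m(\chi)$ determine the $\chi(c_i)$, which gives the kernel. As a
representation of $(\Z/p)^m$, the space $\C^n$ is the sum of a trivial
representation and of one copy of each nontrivial character of each factor. A
wedge of eigenvectors on which every factor acts nontrivially must involve
each factor. So $e_{p,m}(\Lambda^j\C^n)$ is $0$ for $j<m$ and $1$ for $j=m$.
This proves surjectivity and the assertion on exterior powers.

The last assertion is clear if $n<p$, so let $n\geq p$. The map $e$ vanishes
on $N_k$ and on the multiples of $w_i$ for $i\geq2$. By proposition
\ref{propJ}, we only have to compute $e(p^kw_1\psi)$ for $\psi\in A_{n-p}$. By
\eqref{eqind} we have $(w_1\psi)(c_i)=p\,i\,\psi(c_{i-1})$. Using
$i\binom mi=m\binom{m-1}{i-1}$, we get $e_0(w_1\psi)=0$ and
$$
e_m(w_1\psi)=-m\,e_{m-1}(\psi)\qquad(m\geq1).
$$
We conclude by the surjectivity of $e$ in weight $n-p$.
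\end{proof}

\subsection{Proof of theorem \ref{theo3}}

By lemma \ref{leme}, the map $e$ identifies the weight $n$ part of $A/J_1$
with
$$
\Z_p\oplus\bigoplus_{1\leq m\leq n/p}\Z_p/pm\ \simeq\
\Z_p\otimes(\Z\oplus\Z/2\oplus\dots\oplus\Z/n).
$$
Together with theorem \ref{theoker}, applied at every prime, this proves (1)
and (3).

For (2) we argue as in the planar case \cite{MARIN}, by comparing the
dimensions of irreducible representations with the stable range. For $d=3$
this range is $\dim U\geq n-1$. It is classical that an irreducible
representation of $\SG_n$ of dimension greater than $1$ has dimension at least
$n-1$, except for the $2$-dimensional representation $U_0$ of $\SG_4$. So only
the case $U=U_0$ is left. We have $e_{3,1}(U_0)=1$, whereas $e_{3,1}$ vanishes
on sums of one-dimensional representations. The congruences then force
$U'\simeq U_0$. \qed

\medskip

For example, when $n=4$ the invariants of the irreducible representations are
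as follows.
$$
\begin{array}{l|ccccc}
 & [4] & [3,1] & [2,2] & [2,1,1] & [1^4]\\ \hline
e_{2,1} \bmod 2 & 0 & 1 & 1 & 0 & 1\\
e_{3,1} \bmod 3 & 0 & 1 & 1 & 1 & 0\\
e_{2,2} \bmod 4 & 0 & 0 & 1 & 1 & 1
\end{array}
$$
The five bundles over $Y_4(3)$ are pairwise distinct, and
$[3,1]\oplus[1^4]$ and $[2,1,1]\oplus[4]$ define isomorphic bundles.

For sums of trivial and sign representations of equal dimension, the
congruences say that the multiplicities of the sign agree modulo
$2^{\lfloor\log_2n\rfloor}$. For $d=3$, question \ref{question} is thus left
undecided only for such sums, in ranks between $2^{\lfloor\log_2n\rfloor}$ and
$n-2$.

\subsection{Proof of corollary \ref{cororder}}

By theorem \ref{theoker}, the $p$-part of the stable order of $\xi(U)$ is the
order of $U-\dim U$ in $A/J_k$. This element lies in $N_0=J_0$, the ideal
generated by the coordinates of $Fx$. The $i$-th coordinate has weight
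$p^{i+1}$, and by lemma \ref{lemwitt} it is killed by $p^{k+i}$ in $A/J_k$.
So the order is $1$ if $p>n$, and divides $p^{\,k-1+\lfloor\log_pn\rfloor}$ if
$p\leq n$.

Let $p\leq n$ and $m=p^{\lfloor\log_pn\rfloor-1}$. By lemma \ref{leme}, the
value of $e_m$ modulo $p^km$ is defined on the weight $n$ part of $A/J_k$. It
is $0$ on the trivial representation and $1$ on $\Lambda^m\C^n$. The bound is
therefore attained, which proves (1). For $p=2$ we also have
$e_m(\mathrm{sgn})=1$, and for odd $p$ the sign is trivial on the elements of
$p$-power order. This proves (2).

Finally, let $\sigma$ be the class of $\xi(\mathrm{sgn})$. A family of
$r\geq1$ continuous antisymmetric functions without common zero is a nowhere
vanishing section of $\xi(\mathrm{sgn})^{\oplus r}$. It forces
$(1-\sigma)^r=0$ in K-theory. Since $\sigma^2=1$ we have
$(1-\sigma)^r=2^{r-1}(1-\sigma)$, and (2) gives
$r\geq k+\lfloor\log_2n\rfloor$. \qed

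\end{document}
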